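\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Hm}{\mathcal{H}_{\mathrm{m}}}
\newcommand{\Hu}{\mathcal{H}_{\mathrm{u}}}
\newcommand{\Hone}{\mathcal{H}_{1}}
\newcommand{\twist}{\mathrm{Twist}}
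\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hol}{\mathrm{hol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Density of Expanding Twist Tori]{A Short Proof of the Density of Expanding Twist Tori of Veech Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\w)$ be a horizontally periodic Veech surface. Shearing its horizontal cylinders by independent amounts sweeps out its \emph{twist torus} $\T(\w)$. Chaika and Khalil proved that the images $g_t\cdot\T(\w)$ under the Teichm\"uller geodesic flow become dense in $\Mcal=\overline{\SL\cdot\T(\w)}$ as $t\to\infty$, provided no orbit closure lies strictly between $\SL\cdot(M,\w)$ and $\Mcal$. We give a short proof, which uses only the powers of one multitwist and the Eskin--Mirzakhani--Mohammadi description of closed sets invariant under the upper triangular group. Adding Deligne's semisimplicity theorem, we remove the hypothesis on intermediate orbit closures. The same construction gives a short proof of the theorem of Chaika and Khalil on full support of limit measures, under a weaker monodromy hypothesis.
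\end{abstract}

\maketitle

\section{Introduction}

This article concerns tori of horizontally periodic translation surfaces, and how they spread through moduli space under the Teichm\"uller geodesic flow. Its main purpose is to give a short proof of the density theorem of Chaika and Khalil~\cite{CK} (Theorem~\ref{thm:A}). The method also shows that their primitivity hypothesis is unnecessary (Theorem~\ref{thm:B}), and it recovers their theorem on supports of limit measures (Theorem~\ref{thm:C}). All three results come from one explicit sequence of surfaces, described in Proposition~\ref{prop:key}.

\subsection{Twist tori}

The group $\SL$ acts on each stratum of translation surfaces. We write
\[
g_t=\begin{pmatrix} e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
u^-(\sigma)=\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix},
\]
and we set $A=\{g_t\}$, $U=\{u(s)\}$, and $P=AU$.

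A translation surface $(M,\w)$, which we normalize to have area one, is \emph{horizontally periodic} if it is a union of horizontal cylinders and horizontal saddle connections. One may then apply a different element of $U$ to each cylinder. The resulting surfaces form the \emph{twist torus} $\T(\w)$. This set is the image of a compact torus, with one circle factor per cylinder, and we denote the image of Haar measure by $\mu_{\T(\w)}$. Throughout,
\[
\Mcal=\overline{\SL\cdot\T(\w)}.
\]

\subsection{Motivation and earlier work}

Forni~\cite{Forni} deduced from the work of Eskin, Mirzakhani, and Mohammadi~\cite{EM,EMM} that the measures $(g_t)_\ast\mu_{\T(\w)}$ equidistribute in $\Mcal$ as $t\to\infty$ outside a set of times of density zero. His conjecture on expanding horocycle arcs would make the exceptional set unnecessary. By work of Calderon and Farre~\cite{CF}, removing this set would also settle Mirzakhani's twist torus conjecture for hyperbolic surfaces.

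Chaika and Khalil~\cite{CK} obtained topological versions of this statement, valid for \emph{all} large times, for certain tori through Veech surfaces. Their proof of density is the only earlier one known to us, and it has three main parts. The first is a rigidity theorem for $U$-invariant measures on projective bundles, proved with Oseledets' theorem and Ratner's shearing argument~\cite[\S6]{CK}. The second uses optimal transport to match pieces of the tori at different times~\cite[\S\S5, 7]{CK}. The third is a uniform equidistribution theorem along sets of times of full Banach density~\cite[\S4]{CK}. Our proof of density needs none of these, and it involves no measures.

\subsection{Main results}

\subsubsection{Density of twist tori}

We call $(M,\w)$ a \emph{Veech surface} if its stabilizer in $\SL$ is a lattice. Its orbit $\Vcal=\SL\cdot(M,\w)$ is then closed. As in~\cite{CK}, it is \emph{$\Mcal$-primitive} if no $\SL$-orbit closure $\Ncal$ satisfies $\Vcal\subsetneq\Ncal\subsetneq\Mcal$.

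\begin{theoremAlph}[{Chaika--Khalil~\cite[\S1.3.1]{CK}}]\label{thm:A}
Suppose that $(M,\w)$ is a horizontally periodic, $\Mcal$-primitive Veech surface. Given $\e>0$ and a compact set $\Kcal\subset\Mcal$, there is $t_0$ such that, for all $t\geq t_0$, every point of $\Kcal$ is within distance $\e$ of $g_t\cdot\T(\w)$.
\end{theoremAlph}

Equivalently, each non-empty open subset of $\Mcal$ meets $g_t\cdot\T(\w)$ for all large $t$, which is the form proved in~\cite[\S5.1]{CK}.\footnote{The wording in~\cite{CK} also places the approximating points in $\Kcal$. This follows at once when $\Kcal$ is the closure of an open subset of $\Mcal$. It cannot be required of every compact set, as a single point shows.} A little more linear algebra gives the following stronger result.

\begin{theoremAlph}\label{thm:B}
The conclusion of Theorem~\ref{thm:A} holds for every horizontally periodic Veech surface.
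\end{theoremAlph}

Beyond the primitive case, this was known for square-tiled surfaces and for the regular decagon; see~\cite[\S1.3.1 and Appendix~A]{CK}.

\subsubsection{Full support of limiting measures}

Let $\Sigma$ be the set of zeros of $\w$, and let $\Gamma$ be the group of orientation preserving affine homeomorphisms of $(M,\w)$ fixing each point of $\Sigma$. The classes dual to the horizontal cylinders span a subspace $\twist(\w)$ of $H^1(M,\Sigma;\R)$. Let $\twist^0(\w)\subset\twist(\w)$ be the hyperplane of classes having zero intersection with $\Re\w$.

\begin{theoremAlph}\label{thm:C}
Suppose that $(M,\w)$ is a horizontally periodic Veech surface, and that
\begin{equation}\label{eq:hyp}
\text{some element of $\Gamma$ preserves $\twist^0(\w)$ but not the horizontal direction.}
\end{equation}
Let $\mu$ be a probability measure equivalent to $\mu_{\T(\w)}$. Then $\liminf_{t\to\infty}(g_t)_\ast\mu(V)>0$ for every non-empty open set $V\subseteq\Mcal$. In particular, all weak-$\ast$ limits of $(g_t)_\ast\mu$ as $t\to\infty$ have support equal to $\Mcal$.
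\end{theoremAlph}

\begin{rem}
In~\cite[\S1.3.2]{CK}, this conclusion is obtained when a pseudo-Anosov affine map acts as the identity on a certain space $\mathrm{Cyl}^0(\w)\supseteq\twist^0(\w)$. A power of such a map satisfies~\eqref{eq:hyp}. Indeed, an affine map preserving the horizontal direction permutes the finitely many horizontal saddle connections, so it is not pseudo-Anosov.
\end{rem}

\subsection{Organization of the article and proof ideas}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:A} proves Theorem~\ref{thm:A}. We study the set $\Lcal$ of points whose distance to $g_t\cdot\T(\w)$ tends to zero. It is $P$-invariant by its definition, and hence it is a finite union of orbit closures by~\cite{EMM}. This does not yet show that $\Lcal$ is non-empty. It does reduce Theorem~\ref{thm:A} to finding points of $\Lcal\setminus\Vcal$ arbitrarily near $\w$.

We write such points down. Let $\tau$ be the horizontal multitwist, which acts on cohomology as $1+N$ with $N^2=0$, and let $\phi\in\Gamma$ move the horizontal direction. Changing the marking by $\phi\tau^n$ shows that, at a time $t_n=\log(cn+d)$, the expanded torus passes near $\w$ with tangent space $(1+nN)\phi^\ast\twist(\w)$. Each line in this family of spaces converges as $n\to\infty$. Since $t_{n+1}-t_n\to0$, a limit along the times $t_n$ is a limit along all times.

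In Section~\ref{sec:B}, we choose $\phi$ so that these tangent spaces converge to $\twist(\w)$ itself. Then $\Lcal$ contains the whole torus, which gives Theorem~\ref{thm:B}. Section~\ref{sec:C} proves Theorem~\ref{thm:C}. Under~\eqref{eq:hyp}, the approximation takes place along weak-stable leaves, so it persists for all future times.

Several ideas are borrowed. Studying the tori near $\Vcal$ through their tangent directions, and then invoking primitivity, is the strategy of~\cite{CK}. So is the observation that a common twist preserves the weak-stable relation~\cite[\S8.2]{CK}. Rescaled limits of powers of multitwists are used by McMullen~\cite{McM} to describe limits of closed geodesics on Veech surfaces. The use of a parabolic element to produce logarithms with shrinking gaps is familiar from proofs that length spectra of manifolds with cusps are non-arithmetic; cf.~\cite{DP}. No result of~\cite{CK} is used below.

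\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Strata and period coordinates}\label{sec:strata}

Fix $(M,\Sigma)$, marking a point if $M$ is a torus. Let $\Hm$ be the corresponding stratum of marked translation surfaces of arbitrary area. The mapping class group acts on $\Hm$ by pullback, commuting with $\SL$. We denote the quotient map by $\pi:\Hm\to\Hu$, and the locus of area one by $\Hone\subset\Hu$. We let $\dist$ be any metric inducing the topology of $\Hu$.

Put $H=H^1(M,\Sigma;\R)$. The period map $q\mapsto(\Re q,\Im q)$ is a local homeomorphism $\Hm\to H\times H$, equivariant for the linear action of $\SL$ on pairs. Thus each $\xi\in H$ defines a vector field on $\Hm$, equal to $(\xi,0)$ in period coordinates. We write $q+\xi$ for the image of $q$ under its time-one map, when this exists. The periods of $q+\xi$ are $(\Re q+\xi,\Im q)$. By continuous dependence for ordinary differential equations,
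\begin{equation}\label{eq:cont}
(q,\xi)\mapsto q+\xi \text{ is continuous, and its domain is an open set containing } \Hm\times\{0\}.
\end{equation}

Let $p:H\to H^1(M;\R)$ be the natural surjection, and set $\langle\xi,\xi'\rangle=\int_M p(\xi)\wedge p(\xi')$.

\subsection{Cylinder twists}

We refer to~\cite[\S2]{Wright} for this material. Let $q\in\Hm$ be horizontally periodic, with cylinders $C_i\cong\R/\ell_i\Z\times(0,h_i)$ and core curves $\gamma_i$ oriented to the right. Let $\eta_i\in H$ count signed upward crossings of $C_i$. The $\eta_i$ are linearly independent, and
\[
\Im q=\sum_i h_i\eta_i,\qquad \langle\xi,\eta_i\rangle=\xi(\gamma_i),\qquad \langle\eta_i,\eta_j\rangle=0.
\]
Their span is $\twist(q)$. For every $w=\sum r_i\eta_i$ in this space, $q+w$ is defined, and is obtained by applying $u(r_i/h_i)$ to $C_i$. The map $w\mapsto\pi(q+w)$ factors through $\twist(q)/\bigoplus_i\ell_i\Z\eta_i$. Its image is $\T(q)$, and it sends Haar measure to $\mu_{\T(q)}$. For $w\in\twist(q)$ and a mapping class $f$, we have
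\[
u(s)(q+w)=u(s)q+w=q+(w+s\Im q),\quad g_t(q+w)=g_tq+e^tw,\quad f^\ast(q+w)=f^\ast q+f^\ast w.
\]
Hence $\T(q)$ and $\mu_{\T(q)}$ are $U$-invariant, and the surface $q'=g_tu(s)f^\ast q$ satisfies
\begin{equation}\label{eq:equiv}
\twist(q')=f^\ast\twist(q),\qquad \T(q')=g_t\cdot\T(q),\qquad \mu_{\T(q')}=(g_t)_\ast\mu_{\T(q)}.
\end{equation}

\subsection{Closed invariant sets}

The term \emph{orbit closure} always refers to the action of $\SL$ on $\Hone$. The following is the only deep result used in the proof of Theorem~\ref{thm:A}.\footnote{As explained in~\cite{SY}, the results of~\cite{EM,EMM} are proved on finite manifold covers of strata. The statements quoted in this article descend to the stratum, by lifting sets and measures and by summing functions over the deck group.}

\begin{thm}[{\cite[Theorems 2.1 and 2.2]{EMM}}]\label{thm:EMM}
Every closed $P$-invariant subset of $\Hone$ is a finite union of orbit closures. In particular, it is $\SL$-invariant.
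\end{thm}

\subsection{Standing notation}\label{sec:notation}

From now on, $\w\in\Hm$ is a horizontally periodic Veech surface of area one, and $C_i,\gamma_i,\eta_i$ refer to $\w$. We write
\[
a=\Re\w,\qquad b=\Im\w,\qquad W=\twist(\w),\qquad \T=\T(\w),\qquad \mu_t=(g_t)_\ast\mu_{\T(\w)}.
\]
Each $\phi\in\Gamma$ has a derivative $D\phi\in\SL$, and $\phi^\ast\w=D\phi\cdot\w$ in $\Hm$. The group $D\Gamma$ is a lattice.

A class $\xi\in H$ is \emph{balanced} if $\langle a,\xi\rangle=\langle b,\xi\rangle=0$. Since $\langle a,b\rangle=1$, the balanced classes form a $\Gamma$-invariant complement to $\R a\oplus\R b$. The balanced classes in $W$ form the space $W^0=\twist^0(\w)$, and $W=\R b\oplus W^0$.

The moduli $m_i=h_i/\ell_i$ are commensurable by~\cite{Veech}. Replacing $\w$ by some $g_t\w$ only shifts time in our statements, so we assume that they are integers. The shears $(x,y)\mapsto(x+y,y)$ of the cylinders $C_i$ are then the identity on their boundaries. They define an element $\tau\in\Gamma$ with $D\tau=u(1)$. It adds $m_i\gamma_i$ to a path at each upward crossing of $C_i$, so
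\begin{equation}\label{eq:N}
\tau^\ast=1+N,\qquad\text{where}\quad N\xi=\sum_i m_i\langle\xi,\eta_i\rangle\,\eta_i.
\end{equation}
Note that $NH\subseteq W\subseteq\ker N$ and $Na=b$. In particular, $(\tau^n)^\ast=1+nN$.

\section{The Key Approximation Proposition and Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{The lower limit of the tori}

Define
\[
\Lcal=\{x\in\Mcal:\ \dist(x,g_t\cdot\T)\to0\text{ as }t\to\infty\}.
\]

\begin{lem}\label{lem:L}
The set $\Lcal$ is a finite, possibly empty, union of orbit closures. If $\Lcal=\Mcal$, then the conclusion of Theorem~\ref{thm:A} holds.
\end{lem}

\begin{proof}
The functions $\dist(\cdot,g_t\cdot\T)$ are $1$-Lipschitz. Hence $\Lcal$ is closed, and they tend to zero uniformly on its compact subsets. This gives the second assertion.

Suppose that $x_t\in g_t\cdot\T$ and $x_t\to x$. Then $u(s)x_t$ and $g_rx_{t-r}$ also lie in $g_t\cdot\T$, and they converge to $u(s)x$ and $g_rx$. So $\Lcal$ is $P$-invariant, and Theorem~\ref{thm:EMM} applies.
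\end{proof}

Points of $\Lcal$ are supplied by the next statement.

\begin{prop}[Key Approximation Proposition]\label{prop:key}
Let $\phi\in\Gamma$, and suppose that the bottom row $(c,d)$ of $D\phi$ has $c>0$. For integers $n$ with $cn+d>0$, put
\[
t_n=\log(cn+d),\qquad \sigma_n=\frac{c}{cn+d},\qquad q_n=u^-(\sigma_n)\w,\qquad W_n=(1+nN)\phi^\ast W.
\]
\begin{enumerate}
\item\label{item:tori} The surface $q_n$ is horizontally periodic, with $\twist(q_n)=W_n$, $\T(q_n)=g_{t_n}\cdot\T$, and $\mu_{\T(q_n)}=\mu_{t_n}$.
\item\label{item:limit} If $\xi_n\in W_n$ converge to $\xi$ as $n\to\infty$, and $\w+\xi$ is defined, then $\pi(\w+\xi)\in\Lcal$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:A} assuming Proposition~\ref{prop:key}}

The lattice $D\Gamma$ does not consist of upper triangular matrices, so some $\phi\in\Gamma$ has $c\neq0$. Inverting $\phi$ if necessary, we have $c>0$. Taking $\xi_n=0$ in Proposition~\ref{prop:key} gives $\pi(\w)\in\Lcal$, and so $\Vcal\subseteq\Lcal$ by Lemma~\ref{lem:L}. If $W^0=0$, then $\T=U\cdot\pi(\w)$ and $\Mcal=\Vcal$, and we are done.

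Otherwise, fix $0\neq\beta\in W^0$ and set
\[
\xi_n=\begin{cases}
(1+nN)\phi^\ast\beta & \text{if } N\phi^\ast\beta=0,\\[2pt]
\frac1n(1+nN)\phi^\ast\beta & \text{if } N\phi^\ast\beta\neq0.
\end{cases}
\]
These classes lie in $W_n$. They are multiples of $(\phi\tau^n)^\ast\beta$, so they are balanced. They converge to a non-zero balanced class $\xi$, equal to $\phi^\ast\beta$ in the first case and to $N\phi^\ast\beta$ in the second. By~\eqref{eq:cont} and Proposition~\ref{prop:key}, applied to $r\xi_n$,
\[
\pi(\w+r\xi)\in\Lcal\qquad\text{for all sufficiently small } r\in\R.
\]

Only countably many values of $r$ give points of $\Vcal$. Indeed, $\pi^{-1}(\Vcal)$ is a countable union of $\SL$-orbits, and the plane spanned by $\Re q$ and $\Im q$ is constant along each orbit. For $q=\w+r\xi$, this plane is spanned by $a+r\xi$ and $b$. It determines $r$, because $a,b,\xi$ are linearly independent.

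Thus a sequence in $\Lcal\setminus\Vcal$ converges to $\pi(\w)$. By Lemma~\ref{lem:L}, infinitely many of its terms lie in one orbit closure $\Ncal\subseteq\Lcal$. Then $\pi(\w)\in\Ncal$, so $\Vcal\subsetneq\Ncal\subseteq\Mcal$. Primitivity gives $\Ncal=\Mcal$, and therefore $\Lcal=\Mcal$. \qed

\subsection{Proof of Proposition~\ref{prop:key}}

Let $f_n=\phi\circ\tau^n$, so that $f_n^\ast=(1+nN)\phi^\ast$ on $H$. The matrices $Df_n=D\phi\cdot u(n)$ and $g_{-t_n}u^-(\sigma_n)$ both have bottom row $(c,cn+d)$. Two elements of $\SL$ with the same bottom row differ by left multiplication by an element of $U$. Hence $u^-(\sigma_n)=g_{t_n}u(s_n)Df_n$ for some $s_n\in\R$. Applying both sides to $\w$ gives
\[
q_n=g_{t_n}u(s_n)f_n^\ast\w,
\]
and Part~\eqref{item:tori} follows from~\eqref{eq:equiv}.

For Part~\eqref{item:limit}, let $x_n=\pi(q_n+\xi_n)$, which lies in $g_{t_n}\cdot\T$ by Part~\eqref{item:tori}. Since $\sigma_n\to0$, we have $q_n\to\w$. So $x_n\to\pi(\w+\xi)$ by~\eqref{eq:cont}. Given a large $t$, choose $n$ with $t_n\leq t<t_{n+1}$. The point $g_{t-t_n}x_n$ belongs to $g_t\cdot\T$. As $t_{n+1}-t_n\to0$, it converges to $\pi(\w+\xi)$ when $t\to\infty$. \qed

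\section{Semisimplicity and Proof of Theorem~\ref{thm:B}}\label{sec:B}

In this section, we replace primitivity by a better choice of $\phi$.

\subsection{An affine map in general position}

We use the following case of Deligne's semisimplicity theorem.

\begin{thm}[{\cite[Th\'eor\`eme 4.2.6]{Deligne}; see \cite[\S1.4 and Theorem 2.1]{Moller}}]\label{thm:Deligne}
For a Veech surface, the action of $\Gamma$ on $H^1(M;\CC)$ is completely reducible.
\end{thm}

The references state this for a subgroup of finite index, which is equivalent by averaging projections.

\begin{lem}\label{lem:generic}
There is $\phi\in\Gamma$ with $c>0$ such that $p(N\phi^\ast W)=p(W)$.
\end{lem}

\begin{proof}
Let $E=p(W)$, and let $\bar N$ be the map induced by $N$ on $H^1(M;\R)$. By~\eqref{eq:N},
\[
\langle\xi,N\xi\rangle=\sum_i m_i\langle\xi,\eta_i\rangle^2.
\]
As the $m_i$ are positive, $\ker\bar N$ is exactly the symplectic orthogonal $E^\perp$. Counting dimensions, the image of $\bar N$ is all of $E$.

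Let $\mathbf{G}\subseteq\mathrm{GL}(H^1(M;\CC))$ be the Zariski closure of $\{\phi^\ast:\phi\in\Gamma\}$. It is reductive by Theorem~\ref{thm:Deligne}. It contains $1+n\bar N$ for all $n\in\Z$, so its Lie algebra contains the non-zero nilpotent element $\bar N$. By the Jacobson--Morozov theorem, this Lie algebra contains an $\mathfrak{sl}_2$-triple $(\bar N,[\bar N,Y],Y)$. Since $\bar N^2=0$, the space $H^1(M;\CC)$ is a sum of trivial and two-dimensional irreducible representations of this triple. In each of them, $Y^2=0$ and $\bar NY\bar N=\bar N$. Thus $\exp Y=1+Y$ is an element of $\mathbf G$ with $\bar N(\exp Y)\bar N=\bar N$.

It follows that the Zariski open set $\{h\in\mathbf G:\operatorname{rank}(\bar Nh\bar N)\geq\operatorname{rank}\bar N\}$ is non-empty. So it contains some $\phi^\ast$, and then $\bar N\phi^\ast$ maps $E$ isomorphically onto $E$. Equivalently, the intersection form pairs $\phi^\ast E$ non-degenerately with $E$. In this form, the condition also holds for $\phi^{-1}$.

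Finally, $N\phi^\ast b=N(ca+db)=cb$, and $0\neq p(b)\in E$. Hence $c\neq0$, and one of $\phi,\phi^{-1}$ has $c>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Take $\phi$ as in Lemma~\ref{lem:generic}, and let $w\in W$. Since $N$ takes values in $W$, we can write
\[
w=N\phi^\ast w'+v,\qquad w'\in W,\quad v\in W\cap\ker p.
\]
We have $Nv=0$ by~\eqref{eq:N}. Also $\phi^\ast v=v$, because $\ker p$ is the image of $H^0(\Sigma;\R)$ and $\phi$ fixes $\Sigma$ pointwise. Therefore $W_n$ contains
\[
(1+nN)\phi^\ast\left(\tfrac1n w'+v\right)=w+\tfrac1n\phi^\ast w',
\]
which tends to $w$. Proposition~\ref{prop:key} gives $\pi(\w+w)\in\Lcal$. Thus $\T\subseteq\Lcal$. By Lemma~\ref{lem:L}, $\Lcal$ is closed and $\SL$-invariant, so $\Lcal=\Mcal$ and the theorem follows. \qed

\section{Full Support and Proof of Theorem~\ref{thm:C}}\label{sec:C}

We first show that $\mu_{t+t_n}$ dominates a multiple of $\mu_t$, up to a small displacement, uniformly in $t\geq0$. It then suffices to know that each open set receives definite mass along a set of times with bounded gaps.

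\subsection{Approximation along weak-stable leaves}

In this section, $\dist$ is the Avila--Gou\"ezel--Yoccoz metric on $\Hm$ and $\Hu$~\cite[\S2.2.2]{AGY}, and $B(x,r)$ denotes an open ball. This is the path metric of the continuous family of norms
\[
\|\zeta\|_q=\sup_\gamma\frac{|\zeta(\gamma)|}{|\hol_q(\gamma)|},\qquad \zeta\in H^1(M,\Sigma;\CC),
\]
where $\gamma$ runs over the saddle connections of $q$ and $\hol_q(\gamma)\in\CC$ is the period of $\gamma$. We need two standard facts, both immediate from the formula.
\begin{enumerate}
\item[(i)] Orbits of $g_t$ have unit speed, so $\dist(q,g_tq)\leq|t|$.
\item[(ii)] For $t\geq0$, $g_t$ does not lengthen a path along which $\Re q$ is constant. Indeed, it multiplies each numerator by $e^{-t}$, and each denominator by at least $e^{-t}$.
\end{enumerate}

Let $\phi$ be given by~\eqref{eq:hyp}. Then $\phi^\ast W^0=W^0$ and, after inverting $\phi$ if necessary, $c>0$. We keep the notation of Proposition~\ref{prop:key}.

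\begin{prop}\label{prop:dominate}
There are numbers $\e_n\to0$ and $K_n<\infty$, defined for all large $n$, such that
\[
\mu_t(B(x,r))\leq K_n\,\mu_{t+t_n}(B(x,r+\e_n))\qquad\text{for all } t\geq0,\ x\in\Mcal,\ r>0.
\]
\end{prop}

\begin{proof}
We have $(1+nN)\phi^\ast b=ca+(cn+d)b$ and $(1+nN)\phi^\ast W^0=W^0$. Hence
\[
W_n=\R(b+\sigma_na)\oplus W^0.
\]
Let $\Omega\subset W$ be a closed fundamental parallelepiped for $\bigoplus_i\ell_i\Z\eta_i$, with normalized Lebesgue measure $\lambda$. Write its points as $w=sb+v$, with $s\in\R$ and $v\in W^0$. For $n$ so large that $|\sigma_ns|<1/2$ on $\Omega$, define
\[
\Psi_n(w)=\frac{s(b+\sigma_na)+v}{1-\sigma_ns}\in W_n,\qquad
z_n(w)=g_{\log(1-\sigma_ns)}\big(q_n+\Psi_n(w)\big).
\]
Since $\Re q_n=a$, we get
\[
\Re z_n(w)=(1-\sigma_ns)\big(a+\Psi_n(w)\big)=a+w=\Re(\w+w).
\]

By~\eqref{eq:cont} and compactness, $z_n(w)\to\w+w$ uniformly on $\Omega$. Cover the compact set $\w+\Omega$ by finitely many relatively compact, convex period charts. For large $n$ and every $w\in\Omega$, the points $z_n(w)$ and $\w+w$ lie in one such chart. The segment joining them has constant real part, and its length tends to zero uniformly in $w$. By (i) and (ii), there are $\e_n\to0$ with
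\begin{equation}\label{eq:shadow}
\dist\big(g_t(\w+w),\,g_t(q_n+\Psi_n(w))\big)\leq\e_n\qquad\text{for all } w\in\Omega,\ t\geq0.
\end{equation}

The map $w\mapsto\pi(\w+w)$ sends $\lambda$ to $\mu_0$. In linear coordinates, $\Psi_n$ is $(s,v)\mapsto(s,v)/(1-\sigma_ns)$, which is a diffeomorphism from a neighborhood of $\Omega$ onto an open subset of $W_n$. So $(\Psi_n)_\ast\lambda$ has bounded density and compact support in $W_n=\twist(q_n)$. Therefore $w\mapsto\pi(q_n+\Psi_n(w))$ sends $\lambda$ to a measure bounded by $K_n\mu_{\T(q_n)}=K_n\mu_{t_n}$, for some finite $K_n$. Together with~\eqref{eq:shadow}, this gives
\[
\mu_t(B(x,r))\leq\lambda\big\{w: g_t\pi(q_n+\Psi_n(w))\in B(x,r+\e_n)\big\}\leq K_n\,\mu_{t+t_n}(B(x,r+\e_n)).\qedhere
\]
\end{proof}

\subsection{Positive mass along times with bounded gaps}

We recall three further results. Let $k_\theta=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$.

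\begin{thm}[{\cite[Theorem 1.4]{EM}, \cite[Theorem 2.1, Propositions 2.13 and 2.16]{EMM}}]\label{thm:measures}
\leavevmode
\begin{enumerate}
\item\label{item:P} Every ergodic $P$-invariant probability measure on $\Hone$ is $\SL$-invariant, and its support is an orbit closure.
\item\label{item:linear} There are countably many orbit closures. The cone $\R_{>0}\Ncal$ over each of them is locally a finite union of linear subspaces in period coordinates.
\item\label{item:Margulis} Let $\Ncal$ be an orbit closure or the empty set. There are $F:\Hone\to[1,\infty]$ and $\kappa>0$ with the following properties. For each $\rho>0$, the set $\Kcal_\rho=\overline{\{F\leq\rho\}}$ is compact and disjoint from $\Ncal$. For $h$ in any fixed compact subset of $\SL$, $F(hx)$ is at most a constant times $F(x)$. For all $x\notin\Ncal$,
\[
\limsup_{t\to\infty}\int_0^{2\pi}F(g_tk_\theta x)\,d\theta\leq\kappa.
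\]
\end{enumerate}
\end{thm}

The next lemma is a weak substitute for the Banach density theorem of~\cite{CK}. Its proof is the compactness argument of~\cite[\S3]{EMM}.

\begin{lem}\label{lem:gaps}
For each non-empty open set $V\subseteq\Mcal$, there is $R\geq1$ such that every interval of length $R$ in $[R,\infty)$ contains a time $t$ with $\mu_t(V)\geq1/R$.
\end{lem}

\begin{proof}
If not, then for each integer $j\geq1$ there is an interval $I_j\subset[j,\infty)$ of length $j$ on which $\mu_t(V)<1/j$. Let $\nu$ be a weak-$\ast$ limit point of the measures $\frac1j\int_{I_j}\mu_t\,dt$. It is a $P$-invariant measure on $\Mcal$ of mass at most one, and $\nu(V)=0$.

Let $\Ncal\subsetneq\Mcal$ be an orbit closure or the empty set. We claim that $\nu(\Mcal\setminus\Ncal)=1$. By Theorem~\ref{thm:measures}\eqref{item:linear}, the set $\{w\in W:\pi(\w+w)\in\Ncal\}$ is locally a finite union of affine subspaces. As $W$ is connected, this set is either null or all of $W$. The latter would give $\T\subseteq\Ncal$, and hence $\Mcal\subseteq\Ncal$. So $\mu_0(\Ncal)=0$.

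Let $F$ be as in Theorem~\ref{thm:measures}\eqref{item:Margulis}. For $t\geq0$ and $0\leq\theta\leq\pi/4$, we have
\[
g_tk_\theta=\begin{pmatrix}\cos\theta&0\\-e^{-2t}\sin\theta&\sec\theta\end{pmatrix}g_tu(\tan\theta),
\]
and the first factor on the right stays in a compact set. Hence there is $\kappa'$ such that
\[
\limsup_{t\to\infty}\int_0^1F(g_tu(s)x)\,ds\leq\kappa'\qquad\text{for all } x\notin\Ncal.
\]
By $U$-invariance of $\mu_0$, Fatou's lemma, and Markov's inequality,
\[
\liminf_{t\to\infty}\mu_t(\Kcal_\rho)
=\liminf_{t\to\infty}\int\!\!\int_0^1\mathbf 1_{\Kcal_\rho}(g_tu(s)x)\,ds\,d\mu_0(x)\geq1-\kappa'/\rho.
\]
As $\Kcal_\rho$ is compact, $\nu(\Kcal_\rho)\geq1-\kappa'/\rho$. Letting $\rho\to\infty$ proves the claim.

Thus $\nu$ is a probability measure, and it vanishes on the countable union of all orbit closures properly contained in $\Mcal$. By Theorem~\ref{thm:measures}\eqref{item:P}, almost every ergodic component of $\nu$ has support $\Mcal$. This contradicts $\nu(V)=0$.
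\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Choose $x\in V$ and $r>0$ with $B(x,3r)\cap\Mcal\subseteq V$. Let $R$ be given by Lemma~\ref{lem:gaps} for the set $B(x,r)\cap\Mcal$. Fix $n_0$ such that, for all $n\geq n_0$, Proposition~\ref{prop:dominate} applies, $\e_n<r$, and $t_{n+1}-t_n<r$. Let $K$ be the largest of the finitely many $K_n$ with $t_{n_0}\leq t_n\leq t_{n_0}+R$.

Let $T\geq t_{n_0}+2R$. By Lemma~\ref{lem:gaps}, there is $t\in[T-t_{n_0}-R,\,T-t_{n_0}]$ with $\mu_t(B(x,r))\geq1/R$. Choose $n\geq n_0$ with $t_n\leq T-t<t_{n+1}$. Then $K_n\leq K$ and $0\leq T-(t+t_n)<r$. By (i) and Proposition~\ref{prop:dominate},
\[
\mu_T(V)\geq\mu_{t+t_n}(B(x,2r))\geq\frac{1}{K}\,\mu_t(B(x,r))\geq\frac{1}{KR}.
\]

This proves the lower bound for $\mu=\mu_0$. In general, $\mu_0$ is absolutely continuous with respect to $\mu$. So there is $\e>0$ such that every Borel set of $\mu_0$-measure at least $1/(KR)$ has $\mu$-measure at least $\e$, and we apply this to $g_{-T}V$.

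Finally, if $V$ has compact closure, the lower bound shows that every weak-$\ast$ limit of $(g_t)_\ast\mu$ gives positive mass to $\overline V$. Hence every such limit has support $\Mcal$. \qed

\end{document}
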